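\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\title{A short proof of maximal $L_1$ regularity\\ for the heat equation in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Danchin and Mucha on time independent maximal $L_1$ regularity, in homogeneous Besov spaces, for the heat equation in a $C^2$ exterior domain. The solution is extended by zero. The resulting errors are supported on the boundary, and one elementary lemma bounds their dyadic blocks. About the boundary value problem, we use only the classical theory in Lebesgue spaces and the comparison with the Gaussian kernel. The argument gives a larger range of exponents than the original one, and also covers bounded domains.
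\end{abstract}

\section*{Introduction}

The subject of this note is the Dirichlet problem
\begin{equation}\label{eq:heat}
\begin{array}{lcl}
u_t-\nu\Delta u=f\quad&\mbox{in}&(0,T)\times\Omega,\\
u=0&\mbox{on}&(0,T)\times\pa\Omega,\\
u|_{t=0}=u_0&\mbox{in}&\Omega,
\end{array}
\end{equation}
where $\nu>0$ and $\Omega$ is an exterior domain of $\R^n$. We want to establish
\begin{equation}\label{eq:maxreg}
\|u\|_{L_\infty(0,T;X)}+\|u_t,\nu\nabla^2u\|_{L_1(0,T;X)}
\leq C\bigl(\|u_0\|_X+\|f\|_{L_1(0,T;X)}\bigr)
\end{equation}
with $C$ \emph{independent of $T$ and $\nu$}. Such a bound is what a fixed point argument needs in order to produce global small solutions of nonlinear problems at critical regularity.

\medbreak
In the whole space, \eqref{eq:maxreg} holds for $X=\dot B^s_{p,1}(\R^n)$, because the heat flow commutes with the Littlewood--Paley decomposition and damps the $k$-th block at the rate $\nu2^{2k}$ (see \cite{BCD}). Danchin and Mucha \cite{DM} obtained \eqref{eq:maxreg} in $C^2$ exterior domains of dimension $n\geq3$, for $X=\dot B^s_{p,1}(\Omega)\cap\dot B^{s'}_{q,1}(\Omega)$ and
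\begin{equation}\label{eq:DM}
1<q\leq p<\infty,\qquad q<\frac n2,\qquad -1+\frac1p<s<\frac1p,\qquad -1+\frac1q<s'<\frac1q-\frac2n\cdotp
\end{equation}
They first solve the problem in the half-space, then pass to $\Omega$ by a partition of unity and boundary charts. This calls for product and composition laws in Besov spaces, and leaves a lower order term. That term is removed by decay estimates in Besov spaces and an iteration on the Lebesgue exponent. The Stokes system is treated in their memoir \cite{DM15}.

Another approach goes back to Da Prato and Grisvard \cite{DPG}. Global in time versions are due to Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} and to Ri and Farwig \cite{RF}, and Iwabuchi \cite{Iw} proved maximal regularity in the Besov spaces generated by the Dirichlet Laplacian of any open set. These general theorems control $\Delta u$ in spaces built from the operator. To reach \eqref{eq:maxreg} from them, one must still identify those spaces with the homogeneous ones above, and pass from $\Delta u$ to $\nabla^2u$ in Besov norms, uniformly in time. Second derivatives are estimated by Kuo and Shibata \cite{KS} for compressible flows in $C^3$ domains, in nonhomogeneous spaces, through an analysis of the resolvent. Breit and Gaudin \cite{BG} do so for the Stokes system in rough bounded domains, by flattening and Sobolev multipliers.

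\medbreak
Our proof uses none of these results. It needs no half-space problem, no change of variables, and no product, duality or interpolation theorem for Besov spaces. It starts from the remark that extension by zero commutes with differentiation up to a distribution supported on $\pa\Omega$. The dyadic blocks of such a distribution are controlled by $L_p$ norms over a thin layer around $\pa\Omega$. Besov estimates for the heat semigroup thus reduce to showing that such layers carry little mass. For $u$ and $\Delta u$, this follows from the Gaussian bound. For $\nabla^2u$, it follows from the usual $W^{2,r}$ estimate with some $r>p$ and H\"older's inequality.

Several ingredients are borrowed. The final integration in time is the Da Prato--Grisvard mechanism, and the reduction to $f=0$ is standard (see \cite{KP}). The comparison with the Gaussian is already used for large times in \cite{DM}. Thinness of the boundary is the classical reason why extension by zero is harmless for $-1+1/p<s<1/p$ (see \cite{Str}), and reading Besov regularity from the size of a solution near the boundary is familiar from \cite{JK}. Finally, we build a weight from the function to be estimated, as is done in extrapolation theory \cite{RdF}.

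\medbreak
Section \ref{s:tools} fixes the notation, states the classical facts that we quote, and proves the lemmas on boundary layers. Section \ref{s:max} contains the main theorem and its proof, followed by the bounded domain case.

\section{Tools}\label{s:tools}

Throughout, $\Omega$ is either a bounded open set of class $C^2$ or an \emph{exterior domain}, meaning the complement of the closure of such a set. We put
$$
\Gamma_\ep:=\{x\in\R^n:{\rm dist}(x,\pa\Omega)<\ep\},\qquad\Omega_\ep:=\Omega\cap\Gamma_\ep.
$$
Extension by zero from $\Omega$ to $\R^n$ is denoted by $E$. We write $\|\cdot\|_p$ for the $L_p$ norm over $\Omega$ or $\R^n$, according to where the function is defined. A prime on a Lebesgue exponent denotes its conjugate. Implicit constants depend only on $\Omega$ and on the exponents.

\subsection{Besov spaces}

The definitions are those of \cite{BCD,DM}. Let $\ddk=\varphi(2^{-k}D)$, $k\in\Z$, be a homogeneous Littlewood--Paley decomposition, with $\varphi$ radial and supported in $\{1/2\leq|\xi|\leq2\}$. We always write
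$$\delta:=2^{-k},$$
so that $\ddk$ is the convolution with $\psi_\delta=\delta^{-n}\psi(\cdot/\delta)$ for an even Schwartz function $\psi$. By Bernstein's inequalities,
\begin{equation}\label{eq:bern}
\|\ddk\nabla^2F\|_p\approx\|\ddk\Delta F\|_p\approx\delta^{-2}\|\ddk F\|_p.
\end{equation}
Let $1<p<\infty$ and $-1/p'<s<1/p$. Then $\dot B^s_{p,1}(\R^n)$ is the Banach space of tempered distributions $G=\sum_k\ddk G$ such that
$$\|G\|_{\dot B^s_{p,1}(\R^n)}:=\sum_{k\in\Z}2^{ks}\|\ddk G\|_p<\infty,$$
and $\dot B^s_{p,1}(\Omega)$ is the space of their restrictions, with the quotient norm. In particular,
\begin{equation}\label{eq:zero}
\|w\|_{\dot B^s_{p,1}(\Omega)}\leq\sum_{k\in\Z}2^{ks}\|\ddk Ew\|_p\qquad\mbox{for }w\in L_p(\Omega).
\end{equation}
Define $m\in(1,\infty)$ by $1/m=1/p-\max(s,0)/n$. Bernstein's inequalities give $\|\ddk G\|_{W^{-1,m}}\lesssim2^{ks}\|\ddk G\|_p$. Hence the dyadic series converges in $W^{-1,m}(\R^n)$, and
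\begin{equation}\label{eq:emb}
\dot B^s_{p,1}(\Omega)\hookrightarrow W^{-1,m}(\Omega)=\bigl(W_0^{1,m'}(\Omega)\bigr)'.
\end{equation}

To give a meaning to the boundary condition, we note that
\begin{equation}\label{eq:necas}
\|v\|_{W^{1,m}(\Omega)}\lesssim\|v\|_{W^{-1,m}(\Omega)}+\|\nabla^2v\|_{W^{-1,m}(\Omega)}
\end{equation}
whenever the right-hand side is finite. Indeed, in a bounded Lipschitz domain, a distribution with gradient in $W^{j-1,m}$, $j\in\Z$, belongs to $W^{j,m}$ (the Lions--Ne\v cas lemma, see \cite[Prop.~2.10]{AG}). So $v\in W^{1,m}(\Omega\cap B(0,R))$ for large $R$. In the exterior case, take a smooth $\zeta$ supported in $\Omega$ and equal to $1$ near infinity. Then $(1-\Delta)(\zeta v)\in W^{-1,m}(\R^n)$, whence $\zeta v\in W^{1,m}(\R^n)$. The closed graph theorem now gives \eqref{eq:necas}.

\subsection{Boundary layers}

Let $\Phi(x):=(1+|x|^2)^{-(n+1)/2}$ and $\Phi_\lambda:=\lambda^{-n}\Phi(\cdot/\lambda)$. Note that $|\nabla\Phi|+|\nabla^2\Phi|\lesssim\Phi$.

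\begin{lemma}\label{l:layer}
For all $\ep,\lambda>0$ and $1\leq p\leq\infty$,
$$
\|\Phi_\lambda*F\|_{L_p(\Gamma_\ep)}\lesssim(\ep/\lambda)^{1/p}\|F\|_p,\qquad
\|\Phi_\lambda*(1_{\Gamma_\ep}F)\|_p\lesssim(\ep/\lambda)^{1/p'}\|F\|_{L_p(\Gamma_\ep)}.
$$
Moreover $|\Gamma_\ep|\lesssim\ep$ for $\ep\leq1$.
\end{lemma}

\begin{proof}
The boundary lies in finitely many rotated graphs of Lipschitz functions on $\R^{n-1}$. The $\ep$-neighborhood of such a graph meets each vertical line in a set of length $O(\ep)$. Since $\Phi_\lambda(x',x_n)\leq\Phi_\lambda(x',0)$, Fubini's theorem gives
$$\sup_y\int_{\Gamma_\ep}\Phi_\lambda(x-y)\,dx\lesssim\ep/\lambda.$$
Taking $\lambda=1$ bounds $|\Gamma_\ep|$. We also get the first inequality for $p=1$. It is obvious for $p=\infty$, and follows for all $p$ by the Riesz--Thorin theorem. The second inequality is the transpose of the first.
\end{proof}

The next lemma accounts for the boundary in all our Besov estimates.

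\begin{lemma}\label{l:bdry}
Let $\Lambda=\sum_{|\alpha|\leq2}\pa^\alpha F_\alpha$ with $F_\alpha\in L_p(\R^n)$. If $\Lambda$ is supported in $\pa\Omega$, then for $0<\ep\leq\delta=2^{-k}$,
$$
\|\ddk\Lambda\|_p\lesssim(\ep/\delta)^{1/p'}\sum_{|\alpha|\leq2}\ep^{-|\alpha|}\|F_\alpha\|_{L_p(\Gamma_\ep)}.
$$
\end{lemma}

\begin{proof}
Mollifying $1_{\Gamma_{\ep/2}}$ gives $\chi\in\cC_c^\infty(\Gamma_\ep)$, equal to $1$ near $\pa\Omega$, with $|\pa^\alpha\chi|\lesssim\ep^{-|\alpha|}$. By the support assumption, $\ddk\Lambda(x)=\langle\Lambda,\chi\,\psi_\delta(x-\cdot)\rangle$. As $\ep\leq\delta$, we have
$$\bigl|\pa_y^\alpha\bigl(\chi(y)\psi_\delta(x-y)\bigr)\bigr|\lesssim\ep^{-|\alpha|}1_{\Gamma_\ep}(y)\Phi_\delta(x-y).$$
Thus $|\ddk\Lambda|\lesssim\sum_\alpha\ep^{-|\alpha|}\Phi_\delta*(1_{\Gamma_\ep}|F_\alpha|)$, and Lemma \ref{l:layer} applies.
\end{proof}

\subsection{The heat semigroup in Lebesgue spaces}

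Let $S(t)$ be the Dirichlet heat semigroup of $\Omega$, and let $1<r<\infty$. We quote two textbook facts.

\begin{itemize}
\item[(A)] $S(t)$ has a symmetric kernel lying between $0$ and $(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. It is a bounded analytic $C_0$-semigroup on $L_r(\Omega)$, so that $\|\Delta^jS(t)h\|_r\lesssim t^{-j}\|h\|_r$ for $j=0,1,2$ and all $t>0$. See \cite[Sections 1.4 and 2.1]{Da}.
\item[(B)] Its generator on $L_r(\Omega)$ is $\Delta$ with domain $D_r:=W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)$, and $\|z\|_{W^{2,r}}\lesssim\|\Delta z\|_r+\|z\|_r$ for $z\in D_r$. See \cite{ADN} and \cite[Section 3.1.1]{Lu}.
\end{itemize}

The estimate in (B) tolerates slowly varying weights.

\begin{lemma}\label{l:weight}
Let $0<\rho\leq1$, and let $\omega$ be smooth, positive and bounded, with $|\nabla^j\omega|\lesssim\rho^{-j}\omega$ for $j=1,2$. Then
$$\|\omega\nabla^2v\|_r\lesssim\|\omega\Delta v\|_r+\rho^{-2}\|\omega v\|_r\qquad\mbox{for all }v\in D_r.$$
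\end{lemma}

\begin{proof}
The function $z=\omega v$ is in $D_r$, and $|\nabla^2z-\omega\nabla^2v|\lesssim\rho^{-1}|\nabla z|+\rho^{-2}|z|$. So (B) gives
$$\|\omega\nabla^2v\|_r+\|z\|_{W^{2,r}}\lesssim\|\omega\Delta v\|_r+\rho^{-1}\|\nabla z\|_r+\rho^{-2}\|z\|_r.$$
The middle term is absorbed by means of $\|\nabla z\|_r\lesssim\|z\|_r^{1/2}\|z\|_{W^{2,r}}^{1/2}$ and Young's inequality.
\end{proof}

Fact (A) provides a smooth majorant for the heat flow. For $v=S(t)h$ and $\lambda=\sqrt t$, put
$$M:=\Phi_\lambda*E\bigl(|h|+t|\Delta S(t/2)h|\bigr).$$
Since $\Delta v=S(t/2)\Delta S(t/2)h$, we have the pointwise bounds
\begin{equation}\label{eq:M1}
|v|+t|\Delta v|\lesssim M,\qquad|\nabla^jM|\lesssim\lambda^{-j}M\quad(j=1,2).
\end{equation}
By (A), Young's inequality and Lemma \ref{l:layer}, for $1<p,q<\infty$ and $\ep>0$,
\begin{equation}\label{eq:M2}
\|M\|_p\lesssim\|h\|_p,\qquad\|M\|_{L_p(\Gamma_\ep)}\lesssim(\ep/\lambda)^{1/p}\|h\|_p,\qquad\|M\|_\infty\lesssim t^{-\frac n{2q}}\|h\|_q.
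\end{equation}

Lastly, $S(t)$ maps $L_{m'}(\Omega)$ boundedly into $W_0^{1,m'}(\Omega)$ for $t>0$. Hence the formula
$$\langle S(t)g,\phi\rangle:=\langle g,S(t)\phi\rangle,\qquad\phi\in\cC_c^\infty(\Omega),$$
extends it to a bounded map from $W^{-1,m}(\Omega)$ to $L_m(\Omega)$, and the semigroup law persists. The extension does not depend on $m$, because $S(t)\phi$ can be approximated by test functions in two Sobolev norms $W^{1,r}$ at once (truncate at infinity, then approximate in the larger exponent). The function $t\mapsto S(t)g$ is smooth from $(0,\infty)$ to $D_m$. It tends to $g$ in $\mathcal D'(\Omega)$ as $t\to0$, and to $0$ uniformly as $t\to\infty$.

\section{Maximal regularity estimates}\label{s:max}

\subsection{The exterior domain case}

The main result reads as follows.

\begin{theorem}\label{th:main}
Let $\Omega$ be a $C^2$ exterior domain of $\R^n$, $n\geq3$. Let $1<p,q<\infty$ and
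\begin{equation}\label{eq:range}
-1+\frac1p<s<\frac1p,\qquad-1+\frac1q<s'<\frac1q,\qquad s'\leq\frac nq-2.
\end{equation}
Put $X=\dot B^s_{p,1}(\Omega)\cap\dot B^{s'}_{q,1}(\Omega)$. For all $T,\nu>0$, $u_0\in X$ and $f\in L_1(0,T;X)$, problem \eqref{eq:heat} has a unique solution with
$$u\in\cC([0,T];X),\qquad u_t,\nabla^2u\in L_1(0,T;X).$$
It satisfies \eqref{eq:maxreg} with $C$ depending only on $\Omega,p,q,s,s'$.
\end{theorem}

By \eqref{eq:emb} and \eqref{eq:necas}, any function in this class lies in $L_1(0,T;W^{1,m}(\Omega))$, and the boundary condition is understood in the sense of traces. If $q<n/2$ then $0<1/q-2/n<n/q-2$, so \eqref{eq:DM} implies \eqref{eq:range}. Theorem \ref{th:main} therefore contains the main theorem of \cite{DM}.\footnote{In the statement in \cite{DM}, one occurrence of $\dot B^{s'}_{q,1}$ is printed without the dot. We read it as homogeneous, in accordance with the data and the estimate there.}

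\medbreak
The theorem rests on two estimates for the semigroup. In both of them, $1<p<\infty$ and $-1/p'<s<1/p$.

\begin{proposition}\label{p:lap}
For all $h\in L_p(\Omega)$ and $t>0$,
\begin{equation}\label{eq:lap}
\sum_{k\in\Z}2^{ks}\|\ddk E\Delta S(t)h\|_p\lesssim t^{-1-\frac s2}\|h\|_p.
\end{equation}
For all $g\in\dot B^s_{p,1}(\Omega)$ and $t>0$, the function $\Delta S(t)g$ is in $L_p(\Omega)$, and
\begin{equation}\label{eq:dual}
\int_0^\infty t^{-\frac s2}\|\Delta S(t)g\|_p\,dt\lesssim\|g\|_{\dot B^s_{p,1}(\Omega)}.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:hess}
For all $1<q<\infty$, $h\in L_p(\Omega)\cap L_q(\Omega)$ and $t>0$,
$$
\|\nabla^2S(t)h\|_{\dot B^s_{p,1}(\Omega)}\lesssim t^{-1-\frac s2}\|h\|_p+1_{\{t>1\}}\,t^{-\frac n{2q}}\|h\|_q.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:lap}]
Set $\mu_p(y):=\min(y^{-1/p},y^{1/p'})$. Both assertions will follow from
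\begin{equation}\label{eq:block}
\|\ddk E\Delta S(t)h\|_p\lesssim t^{-1}\mu_p(2^k\sqrt t)\,\|h\|_p.
\end{equation}
To prove it, let $\|h\|_p=1$, $v=S(t)h$, $w=\Delta v$ and $\lambda=\sqrt t$.

If $\delta\leq\lambda$, apply Lemma \ref{l:bdry} to $\Delta Ew-E\Delta w$ with $\ep=\delta$. Together with \eqref{eq:bern}, (A), \eqref{eq:M1} and \eqref{eq:M2}, it gives
$$
\|\ddk Ew\|_p\lesssim\delta^2\|\ddk\Delta Ew\|_p\lesssim\delta^2\|\Delta w\|_p+\|w\|_{L_p(\Omega_\delta)}\lesssim t^{-1}(\delta/\lambda)^{1/p}.
$$
If $\delta>\lambda$, apply it to $\Delta Ev-Ew$ with $\ep=\lambda$:
$$
\|\ddk Ew\|_p\lesssim\delta^{-2}\|v\|_p+(\lambda/\delta)^{1/p'}\bigl(\lambda^{-2}\|v\|_p+\|w\|_p\bigr)\lesssim t^{-1}(\lambda/\delta)^{1/p'}.
$$
This proves \eqref{eq:block}. Multiplying by $2^{ks}$ and summing two geometric series yields \eqref{eq:lap}.

Next, $\ddk$ and $\Delta S(t)$ are symmetric, and the transpose of $E$ is the restriction to $\Omega$. So \eqref{eq:block}, written for the exponent $p'$, gives
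$$\|\Delta S(t)(\ddk F)|_\Omega\|_p\lesssim t^{-1}\mu_{p'}(2^k\sqrt t)\,\|F\|_p.$$
Let $G\in\dot B^s_{p,1}(\R^n)$ extend $g$. Take $F=(\dot\Delta_{k-1}+\ddk+\dot\Delta_{k+1})G$, for which $\ddk F=\ddk G$, and sum over $k$. As $\sum_k\ddk G$ converges in $W^{-1,m}$, we get
$$\|\Delta S(t)g\|_p\lesssim t^{-1}\sum_{k\in\Z}\mu_{p'}(2^k\sqrt t)\,\|\ddk G\|_p.$$
The sum is finite because $\mu_{p'}(y)\leq y^s$. Finally $\int_0^\infty t^{-1-s/2}\mu_{p'}(2^k\sqrt t)\,dt=C2^{ks}$, where $C$ is finite since $-1/p'<s<1/p$. This proves \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hess}]
Fix $a$ with $\max(s,0)<a<1/p$, and define $r\in(p,\infty)$ by $1/r=1/p-a$. The function $v=S(t)h$ lies in $D_p\cap D_r$, since $S(t/2)h\in L_p\cap L_\infty$. Put
$$
\rho:=\min(1,\sqrt t),\qquad
N:=\begin{cases}t^{-1}\|h\|_p&\mbox{if }t\leq1,\\[2pt] t^{-\frac n{2q}}\|h\|_q&\mbox{if }t>1.\end{cases}
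$$

\medskip\noindent\textbf{First step: the estimate in boundary layers.}
We claim that
\begin{equation}\label{eq:strip}
\|v\|_{L_p(\Omega_\rho)}\lesssim\rho^2N\qquad\mbox{and}\qquad
\|\nabla^2v\|_{L_p(\Omega_\ep)}\lesssim(\ep/\rho)^aN\quad\mbox{for }0<\ep\leq\rho.
\end{equation}

Let $t\leq1$. The first bound follows from (A). By \eqref{eq:M1}, for $\kappa>0$ the weight $\omega=(M+\kappa)^{-ap}$ satisfies the assumptions of Lemma \ref{l:weight}, with constants independent of $\kappa$. Since $(1-ap)r=p$, we obtain
$$\|\omega\nabla^2v\|_r\lesssim t^{-1}\|\omega M\|_r\leq t^{-1}\|M\|_p^{1-ap}.$$
By H\"older's inequality,
$$
\|\nabla^2v\|_{L_p(\Omega_\ep)}\leq\|\omega\nabla^2v\|_r\,\|\omega^{-1}\|_{L_{1/a}(\Omega_\ep)}
\lesssim t^{-1}\|M\|_p^{1-ap}\,\|M+\kappa\|_{L_p(\Omega_\ep)}^{ap}.
$$
Letting $\kappa\to0$ and using \eqref{eq:M2} gives the second bound.

Let $t>1$. Then \eqref{eq:M1} and \eqref{eq:M2} give
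\begin{equation}\label{eq:sup}
\|v\|_\infty+\|\Delta v\|_\infty\lesssim N.
\end{equation}
This implies the first bound. Lemma \ref{l:weight} with $\omega=\Phi$ yields $\|\nabla^2v\|_{L_r(\Omega_1)}\lesssim N$. The second bound follows from H\"older's inequality and $|\Omega_\ep|\lesssim\ep$.

\medskip\noindent\textbf{Second step: high frequencies.}
Let $\delta\leq\rho$. The distribution $\Delta E\pa_i\pa_jv-\pa_i\pa_jE\Delta v$ is supported in $\pa\Omega$. Lemma \ref{l:bdry} with $\ep=\delta$, \eqref{eq:bern} and \eqref{eq:strip} therefore give
$$
\|\ddk E\pa_i\pa_jv\|_p\lesssim\delta^2\|\ddk\pa_i\pa_jE\Delta v\|_p+\|\nabla^2v\|_{L_p(\Omega_\delta)}
\lesssim\|\ddk E\Delta v\|_p+(\delta/\rho)^aN.
$$

\medskip\noindent\textbf{Third step: low frequencies.}
Let $\delta>\rho$. Lemma \ref{l:bdry} with $\ep=\rho$ and \eqref{eq:strip} give
$$\|\ddk(\pa_i\pa_jEv-E\pa_i\pa_jv)\|_p\lesssim(\rho/\delta)^{1/p'}N.$$
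Summing over $i=j$, the same bound holds for $\Delta Ev-E\Delta v$. By \eqref{eq:bern},
$$
\|\ddk E\pa_i\pa_jv\|_p\lesssim\|\ddk\Delta Ev\|_p+(\rho/\delta)^{1/p'}N\lesssim\|\ddk E\Delta v\|_p+(\rho/\delta)^{1/p'}N.
$$

\medskip
Multiply the conclusions of the last two steps by $2^{ks}=\delta^{-s}$ and sum over $k$. As $-1/p'<s<a$, we deduce from \eqref{eq:zero} and \eqref{eq:lap} that
$$\|\nabla^2v\|_{\dot B^s_{p,1}(\Omega)}\lesssim t^{-1-\frac s2}\|h\|_p+\rho^{-s}N,$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Replacing $u(t)$ by $u(t/\nu)$ and $f(t)$ by $\nu^{-1}f(t/\nu)$, we may assume that $\nu=1$.

\medskip\noindent\textbf{First step: the free evolution.}
Let $g\in X$, $v(t)=S(t)g$ and $h(t)=\Delta S(t)g$. By Proposition \ref{p:lap}, $h(t)\in L_p\cap L_q$, and we have $v_t(2t)=S(t)h(t)$. Apply Proposition \ref{p:hess} to the pair $(p,s)$, and also to $(q,s')$ in place of $(p,s)$. It shows that $\nabla^2S(\tau)$ is bounded from $L_p\cap L_q$ to $X$. Hence $\nabla^2v_t$ is continuous from $(0,\infty)$ to $X$, because $v_t(t)=S(\tau)S(t-2\tau)h(\tau)$ for $t>2\tau$. It also gives
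$$
t\,\|\nabla^2v_t(2t)\|_X\lesssim t^{-\frac s2}\|h(t)\|_p+\bigl(t^{-\frac{s'}2}+1_{\{t>1\}}t^{1-\frac n{2q}}\bigr)\|h(t)\|_q.
$$
The assumption $s'\leq n/q-2$ says exactly that $t^{1-n/(2q)}\leq t^{-s'/2}$ for $t>1$. So, by \eqref{eq:dual}, the integral of the right-hand side over $(0,\infty)$ is at most $C\|g\|_X$. Since $v(t)\to0$ as $t\to\infty$, we have $\nabla^2v(t)=-\int_t^\infty\nabla^2v_t(\tau)\,d\tau$, whence
\begin{equation}\label{eq:free}
\int_0^\infty\|\nabla^2S(t)g\|_X\,dt\leq\int_0^\infty\tau\,\|\nabla^2v_t(\tau)\|_X\,d\tau\lesssim\|g\|_X.
\end{equation}
Consequently the identity
\begin{equation}\label{eq:int}
S(t)g=g+\int_0^t\Delta S(\tau)g\,d\tau
\end{equation}
holds in $X$, and $S(t)$ is a bounded, strongly continuous semigroup on $X$. By \eqref{eq:emb} and \eqref{eq:necas}, the map $g\mapsto S(\cdot)g$ is also bounded from $X$ to $L_1(0,T;W_0^{1,m}(\Omega))$.

\medskip\noindent\textbf{Second step: existence and the estimate.}
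Define
$$u(t):=S(t)u_0+\int_0^tS(t-\tau)f(\tau)\,d\tau.$$
Then $u\in\cC([0,T];X)$. The first step and Fubini's theorem show that $u\in L_1(0,T;W_0^{1,m}(\Omega))$, which is the boundary condition, and that
$$\|u\|_{L_\infty(0,T;X)}+\|\nabla^2u\|_{L_1(0,T;X)}\lesssim\|u_0\|_X+\|f\|_{L_1(0,T;X)}.$$
(Measurability is clear for step functions $f$, and these are dense.) From \eqref{eq:int} we get $u(t)=u_0+\int_0^t(\Delta u+f)\,d\tau$. Thus $u$ solves \eqref{eq:heat}, and the equation bounds $u_t$ in $L_1(0,T;X)$. This proves \eqref{eq:maxreg}.

\medskip\noindent\textbf{Third step: uniqueness.}
Let $u$ be a solution in the stated class with zero data. It is absolutely continuous with values in $W^{-1,m}(\Omega)$, and $u(\tau)\in W_0^{1,m}(\Omega)$ for almost every $\tau$. Fix $t\in(0,T]$ and $\phi\in\cC_c^\infty(\Omega)$. The function $\eta(\tau)=S(t-\tau)\phi$ belongs to $\cC^1([0,t];D_{m'})$, and for almost every $\tau$,
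$$
\frac d{d\tau}\langle u,\eta\rangle=\langle\Delta u,\eta\rangle-\langle u,\Delta\eta\rangle
=-\int_\Omega\nabla u\cdot\nabla\eta\,dx+\int_\Omega\nabla u\cdot\nabla\eta\,dx=0.
$$
Hence $\langle u(t),\phi\rangle=0$, and $u=0$.
\end{proof}

\subsection{The bounded domain case}

The same argument recovers the result of \cite{DM} for bounded domains, where a single Besov space suffices.

\begin{theorem}
Let $\Omega$ be a bounded $C^2$ domain of $\R^n$, $n\geq2$. If $1<p<\infty$ and $-1+1/p<s<1/p$, then the conclusions of Theorem \ref{th:main} hold with $X=\dot B^s_{p,1}(\Omega)$.
\end{theorem}

\begin{proof}
By Poincar\'e's inequality, $S(t)$ decays exponentially on $L_2(\Omega)$. It is a contraction on $L_1(\Omega)$ and $L_\infty(\Omega)$, so it decays exponentially on $L_p(\Omega)$ too. For $t>1$, write $S(t)=S(1/4)S(t-1/2)S(1/4)$. Then (A) gives \eqref{eq:sup} with $N=e^{-ct}\|h\|_p$ for some $c>0$. Proposition \ref{p:hess} thus holds with this quantity in place of $t^{-n/(2q)}\|h\|_q$. Since $te^{-ct}\lesssim t^{-s/2}$ for $t>1$, the proof of Theorem \ref{th:main} applies with $(q,s')=(p,s)$.
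\end{proof}

\end{document}
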